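\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\rtHz}{/\sqrt{\rm Hz}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{High-Frequency Gravitational-Wave Detection Using a Chiral Traveling-Wave Mechanical Element and a Single Optical Readout}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resonant mechanical gravitational-wave antenna is narrowband and must shrink as its frequency rises. We show that a coiled elastic wire, read out optically at one end, avoids both restrictions. For a thin wire of any shape, we derive the thermal, shot, and back-action noise and prove that the single readout collects the entire coupling of the wire to the wave. A helix of volume $V$, Young's modulus $E$, and loss tangent $\phi$ has the strain noise $S_h=32(\hbar\Delta f+\kB T\phi)/(EV\omega)$ in a bandwidth $\Delta f$. Its amplitude noise thus falls as $f^{-1/2}$ at fixed volume. It lies within a factor of about two of a lower bound for all passive isotropic elastic antennas with the same type of readout. A slowly tapered coil realizes any prescribed smooth quantum-noise curve with the least volume possible for any network of wires. For $0.11\,{\rm m^3}$ of sapphire at $40\,{\rm mK}$ with $\phi=4\times10^{-9}$, we estimate $1.2\times10^{-23}\rtHz$ at $10\,{\rm kHz}$, $1.7\times10^{-24}\rtHz$ at $100\,{\rm kHz}$, or about $4\times10^{-22}\rtHz$ across the whole decade.
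\end{abstract}

\maketitle

Laser interferometers observe gravitational waves up to a few kilohertz \cite{LIGO}. The decade from $10$ to $100\,{\rm kHz}$ is much less explored, although light black-hole binaries and boson clouds around black holes would radiate there \cite{Review}. For this band, Chen \emph{et al.}\ \cite{Chen} proposed a chiral diamond resonator that turns strain into the twist of a cavity mirror. They estimated a shot noise of $1.2\times10^{-21}\rtHz$ over $100\,{\rm Hz}$ near $10\,{\rm kHz}$ and a thermal noise of about $10^{-21}\rtHz$ at $40\,{\rm mK}$. Their optimistic figure of $2.6\times10^{-23}\rtHz$ counts shot noise alone. When their device is scaled, its noise grows in proportion to frequency. Other proposals use levitated stacks \cite{LSD}, membranes in long cavities \cite{NEST}, and magnetic readouts \cite{MWB,Halbach}.

The obstacle for a mechanical antenna is the speed of sound. A body ringing in its fundamental mode measures about half an acoustic wavelength, so its volume falls as $f^{-3}$. In the overtones of a larger body, neighboring regions cancel. An array, or a long body vibrating across its section, retains the volume but leaves the signal spread over the apparatus. In this Letter, we show that a coiled wire adds the signal from an arbitrarily large volume in phase and carries it to one small mirror. Its band is set by how it is wound, and its noise approaches the limit allowed by the material.

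The idea is phase matching, as in the helical radio antenna \cite{Kraus}. A gravitational wave traveling along the axis of a coil stretches the wire in a pattern that repeats twice per turn. At one frequency, this pattern moves along the wire together with an extensional sound wave, and all turns contribute coherently. One circular polarization drives sound toward the readout. The other drives it toward the free end, where it is reflected.

The closest earlier work is by Tucker and Wang \cite{TuckerWang}, who studied wire antennas in space below $1\,{\rm Hz}$. They derived the planar form of our Eq.\,(\ref{wire}) and the resonance of a closed loop. They also proposed a planar spiral as a broadband antenna, with a thin fiber and a light mass to amplify its motion, and estimated its thermal noise mode by mode. Wideband resonant masses with tapered displacement concentrators were designed in Refs.\,\cite{DUAL,Leaci}. What is new here is the many-turn coil, its full noise spectrum with a quantum-limited readout, the design rule for an arbitrary noise curve, and the proof of optimality.

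We first define the noise. The antenna is small compared with the gravitational wavelength, and the metric perturbation is $h\,\mathbf e\,e^{-i\omega t}$ with $\mathbf e:\mathbf e=2$. For propagation along $z$, the two polarizations are $e_{xx}=-e_{yy}=1$ and $e_{xy}=e_{yx}=1$. We measure the displacement $\mathbf u$ from freely falling positions. There is then no body force, and the elastic strain is ${\rm sym}\nabla\mathbf u+h\mathbf e/2$ \cite{Dyson}. The elastic compliance carries a factor $1+i\phi$, where $\phi$ is the loss tangent.

A short cavity measures the displacement $x$ of one point of the antenna relative to a heavy, freely suspended mirror next to it. The light exerts a force $F$ on that point, so that
\begin{equation}\label{lin}
x=G(\omega)\,h+\chi(\omega)\,F .
\end{equation}
The twist of a mirror times a lever arm can equally serve as $x$. All spectra are one-sided. A quantum-limited readout with uncorrelated noises has the imprecision $\hbar/(\omega Z)$ and the force noise $\hbar\omega Z$, which defines its noise impedance $Z$ \cite{Clerk}. The fluctuation-dissipation theorem adds the displacement noise $2\hbar(2\bar n+1)\,{\rm Im}\chi$, with $\bar n\simeq\kB T/(\hbar\omega)$. Summing the three terms and dividing by $|G|^2$ gives $S_h=S_{\rm q}+S_T$, where
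\begin{equation}\label{noise}
S_{\rm q}=\frac{\hbar\,|1-i\omega Z\chi|^2}{\omega Z\,|G|^2},\qquad
S_T=\frac{4\kB T\,{\rm Im}\chi}{\omega\,|G|^2}.
\end{equation}

As a benchmark, consider any passive isotropic body of volume $V$ and shear modulus $\mu$, including all of its mechanical amplifiers. For any frequency-independent $Z$,
\begin{equation}\label{bounds}
S_T\ge\frac{16\,\kB T\phi}{\omega W},\qquad
\int_0^\infty\frac{d\omega}{\omega S_{\rm q}}\le\frac{\pi W}{8\hbar},
\end{equation}
with $W=4\mu V$. Consequently, the average over any band of width $\Delta f$ and upper edge $\omega$ obeys
\begin{equation}\label{limit}
\langle1/S_h\rangle^{-1}\ge\frac{4\,(\hbar\Delta f+\kB T\phi)}{\mu V\omega}.
\end{equation}
Limits of this kind are familiar \cite{Giffard,Price,Chaudhuri}. We prove these forms in the Supplemental Materials. They do not apply to detectors that use a long optical baseline or the stress of a magnetic field. Squeezed or correlated readout noise can evade the quantum term, but not the thermal one.

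Now consider an unstressed wire of length $L$, cross section $A$, density $\rho$, and Young's modulus $E=2\mu(1+\nu)$. It follows a space curve with arc length $s$, unit tangent $\mathbf t(s)$, and curvature $\kappa(s)$. We take the wire to be thin compared with its radius of curvature and with the acoustic wavelength, so that it transmits only a tension $\mathcal F(s)$. With $e_{tt}=\mathbf t\cdot\mathbf e\cdot\mathbf t$, the laws of Newton and Hooke read
\begin{equation}\label{NH}
-\rho A\omega^2\mathbf u=(\mathcal F\mathbf t)',\qquad
\frac{(1+i\phi)\mathcal F}{EA}=\mathbf t\cdot\mathbf u'+\frac{h\,e_{tt}}{2}.
\end{equation}
We eliminate $\mathbf u$, using $\mathbf t\cdot\mathbf t'=0$ and $\mathbf t\cdot\mathbf t''=-\kappa^2$, and obtain
\begin{equation}\label{wire}
\mathcal F''+\left[k^2(1+i\phi)-\kappa^2\right]\mathcal F=\tfrac12EAk^2\,h\,e_{tt},
\end{equation}
where $k=\omega/v$ and $v=\sqrt{E/\rho}$. The end $s=0$ is free, so $\mathcal F(0)=0$. The readout acts along the tangent at the other end, so $\mathcal F(L)=F$ and $x=-\mathcal F'(L)/(EAk^2)$.

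Let $\psi(s)$ solve the homogeneous form of (\ref{wire}) with $\psi(0)=0$, and define the overlap $I=\int_0^L\psi\,e_{tt}\,ds$. Multiplying (\ref{wire}) by $\psi$ and integrating by parts gives
\begin{equation}\label{Gchi}
G=-\frac{I}{2\psi(L)},\qquad
\chi=-\frac{\psi'(L)}{EAk^2\,\psi(L)}.
\end{equation}
Multiplying the homogeneous equation by $\psi^*$ and integrating gives ${\rm Im}\chi=\phi\int_0^L|\psi|^2ds/(EA|\psi(L)|^2)$. When these expressions are inserted into (\ref{noise}), the resonant denominators $\psi(L)$ cancel. We may then set $\phi=0$ within $\psi$, since the attenuation along the wire is below $10^{-3}$ in all our examples. We normalize the now real $\psi$ by
\begin{equation}\label{norm}
\frac{Z_0}{Z}\,\psi(L)^2+\frac{Z}{Z_0}\,\frac{\psi'(L)^2}{k^2}=1,\qquad Z_0=\rho vA .
\end{equation}
The noise of a wire of arbitrary shape is then
\begin{equation}\label{master}
S_h=\frac{4\hbar}{EAk\,I^2}\left[1+\frac{4\kB T\phi}{\hbar v}\int_0^L\psi^2\,ds\right].
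\end{equation}
The prefactor of the bracket is $S_{\rm q}$.

The functions $\psi$ are the scattering states of a half-line problem with the potential $\kappa^2\ge0$. This problem has no bound states, so the scattering states are complete (see the Supplemental Materials). Parseval's identity then gives, for every shape and every constant $Z$,
\begin{equation}\label{sum}
\int_0^\infty\frac{d\omega}{\omega S_{\rm q}}=\frac{\pi EA}{8\hbar}\int_0^Le_{tt}^2\,ds .
\end{equation}
This is the second relation in (\ref{bounds}), for a wire, with an equality sign. No part of the coupling is hidden in modes that the readout cannot see. The remaining task is to place that coupling at the desired frequencies. A straight wire fails at this, because $|I|\le2/k$ for a matched readout, however long the wire is.

We next wind the wire into a coil of small pitch about the $z$ axis. The tangent makes the angle $\theta(s)=\int_0^s\kappa\,ds'$ with the $x$ axis, and $e_{tt}$ equals $\cos2\theta$ or $\sin2\theta$ for the two polarizations. For a helix of radius $R=1/\kappa$, the acoustic wave number $q=\sqrt{k^2-\kappa^2}$ is constant, so the turns cause no reflections. The matched impedance $Z=Z_0k/q$ gives $\psi=\sqrt{k/q}\,\sin qs$. For $e_{tt}=\sin2\kappa s$,
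\begin{equation}\label{Ihelix}
I=\sqrt{\frac kq}\,\frac L2\Big\{\sinc[(q-2\kappa)L]-\sinc[(q+2\kappa)L]\Big\},
\end{equation}
with $\sinc y=\sin y/y$. The first term peaks at $q=2\kappa$, that is, at $\omega_0=\sqrt5\,v/R$. For many turns, the second term is negligible. The group velocity at $\omega_0$ is $2v/\sqrt5$, so the transit time is $\tau=\sqrt5L/(2v)$, and $\int\psi^2ds=v\tau/2$. Near $\omega_0$, Eq.\,(\ref{master}) becomes
\begin{equation}\label{helix}
S_h=\frac{32\,(\hbar\Delta f+\kB T\phi)}{EV\omega_0}\,
\frac{1}{\sinc^2[(\omega-\omega_0)\tau]},
\end{equation}
where $V=AL$ and $\Delta f=1/(2\tau)$ is the equivalent bandwidth.

Equation (\ref{helix}) has the form of the limit (\ref{limit}), and it holds for volumes far larger than a cubic acoustic wavelength. At the line center, it exceeds the limit by the factor $4/(1+\nu)$, or $1.8$ in amplitude for $\nu=0.24$. The mean of $\sinc^2$ over the band is $0.77$, so the band-averaged amplitude ratio is $2.0$. Winding the same wire more tightly raises $\omega_0$ and leaves $V$ and $\Delta f$ unchanged. Hence $\sqrt{S_h}\propto f^{-1/2}$ as long as the wire remains thin, in place of the scaling $\sqrt{S_h}\propto f$ of Ref.\,\cite{Chen}.

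To widen the band, we let $\kappa$ decrease slowly from the free end to the readout. The frequency $\omega$ is then phase matched at the point where $\sqrt5\,v\kappa=\omega$, and the sound generated there can propagate to the readout. Let $\ell(\omega)=\kappa/|\kappa'|$ be evaluated at that point. We denote by $1/\bar S$ the average of $1/S$ over the two polarizations, which involves $J=\int_0^L\psi\,e^{2i\theta}ds$.

For $k\ell\gg1$ and a matched readout, the WKB solution is $\psi=\sqrt{k/q}\,\sin\Phi$ with $\Phi'=q$. The phase $2\theta-\Phi$ is stationary at $q=2\kappa$, where its second derivative is $5\kappa'/2$. To leading order,
\begin{equation}\label{J}
|J|^2=\frac14\,\frac kq\,\frac{2\pi}{5|\kappa'|/2}=\frac{\pi\ell}{2k}.
\end{equation}
Replacing $I^2$ by $|J|^2/2$ in (\ref{master}) yields
\begin{equation}\label{taper}
\bar S_h(\omega)=\frac{16\hbar}{\pi EA\,\ell(\omega)}\left[1+\frac{2\kB T\phi\,\tau(\omega)}{\hbar}\right].
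\end{equation}
Here $\tau=\int k\,ds/(vq)$ is the transit time through the part of the wire where $q$ is real. The formula holds away from the band edges, whose relative width is of order $(k\ell)^{-1/2}$. The Supplemental Materials contain a proof of the quantum term, integrated over any sub-band, that does not use the WKB method.

Equation (\ref{taper}) is a design rule. Any smooth quantum-noise curve $\bar S_{\rm q}(\omega)$ on a finite band is obtained by choosing $\ell=16\hbar/(\pi EA\bar S_{\rm q})$. In particular, exponentially decaying curvature gives white quantum noise. Since $ds=\ell\,|d\omega|/\omega$, the required volume is
\begin{equation}\label{vol}
V=\frac{16\hbar}{\pi E}\int\frac{d\omega}{\omega\,\bar S_{\rm q}(\omega)} .
\end{equation}
This volume is minimal among all networks of thin wires. For such a network, the second bound in (\ref{bounds}) holds with $W=E\int e_{tt}^2\,dV$. The two polarizations together give $\sum e_{tt}^2=(t_x^2+t_y^2)^2\le1$, so the averaged $W$ is at most $EV/2$. For a solid of any shape, $W=4\mu V$, and the volume can be smaller by at most the factor $4/(1+\nu)$. The cost of the taper is the bracket in (\ref{taper}), because the whole wire contributes thermal noise while only a part of it contributes signal.

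It remains to supply the impedance $Z$. A laser of power $P$ and wave number $k_{\rm L}$ that makes $N$ round trips has the photon rate $\dot n=P/(\hbar ck_{\rm L})$. Its imprecision is $1/(8N^2k_{\rm L}^2\dot n)$ and its force noise is $8N^2\hbar^2k_{\rm L}^2\dot n$, so that
\begin{equation}\label{Z}
Z=\frac{8N^2k_{\rm L}P}{c\,\omega}.
\end{equation}
The angular readout of Ref.\,\cite{Chen}, with beam radius $w$ and lever arm $d$, corresponds to replacing $N$ by $Nw/(2d)$. To keep $P$ small, the wire ends in a straight horn about six acoustic wavelengths long, as in Ref.\,\cite{Leaci}. Then $Z$ needs to match only the tip. A sapphire tip $50\,\mu{\rm m}$ wide has an impedance of $0.1\,{\rm kg/s}$. With $N=2\times10^4$ at a wavelength of $1.064\,\mu{\rm m}$, it requires $P=0.1\,{\rm mW}$ at $10\,{\rm kHz}$ and $1\,{\rm mW}$ at $100\,{\rm kHz}$. Reference\,\cite{Chen} uses $18.6\,{\rm W}$ with the same $N$.

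\begin{table*}
\caption{Thermal plus quantum noise of wires with square cross section $a^2$ and volume $0.11\,{\rm m^3}$ at $T=40\,{\rm mK}$. The first four rows give (\ref{helix}) at the line center. The last row gives the maximum of (\ref{taper}) for constant $\ell=478\,{\rm m}$, including the impedance mismatch of a readout at fixed laser power. Diamond: $E=1130\,{\rm GPa}$, $\rho=3510\,{\rm kg/m^3}$, $\phi=3\times10^{-6}$ \cite{Chen}. Sapphire: $E=445\,{\rm GPa}$, $\rho=3980\,{\rm kg/m^3}$ \cite{Chen}, and the cryogenic value $\phi=4\times10^{-9}$ \cite{Uchiyama}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Antenna & $f$ (kHz) & $a$ (cm) & $L$ (m) & $R$ (cm) & Turns & Bandwidth & $\sqrt{S_h}$ (${\rm Hz}^{-1/2}$)\\
\hline
Diamond helix & 10.4 & 5 & 44 & 61 & 11 & 180\,Hz & $8.1\times10^{-23}$\\
Sapphire helix & 10 & 5 & 44 & 38 & 19 & 107\,Hz & $1.2\times10^{-23}$\\
Sapphire helix & 40 & 2.5 & 176 & 9.4 & 300 & 27\,Hz & $3.6\times10^{-24}$\\
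Sapphire helix & 100 & 1 & 1100 & 3.8 & 4650 & 4.3\,Hz & $1.7\times10^{-24}$\\
Tapered sapphire coil & 10--100 & 1 & 1100 & 3.8--38 & 1820 & 90\,kHz & $4.4\times10^{-22}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table\,\ref{tab} gives examples. All have the volume of the base plate that carries the element of Ref.\,\cite{Chen}, and all use the temperature assumed there. The first row also keeps that work's material and loss tangent, and so isolates the effect of geometry. Its total noise is more than ten times lower than either the shot noise or the thermal noise estimated there. By (\ref{limit}), no redesign with this amount of diamond could go below $4.4\times10^{-23}\rtHz$. The tidal acceleration in Ref.\,\cite{Chen} lacks the usual factor $1/2$, so its shot-noise figures would double in our convention. We quote them as printed.

The sapphire antennas weigh $440\,{\rm kg}$ and also benefit from a lower loss tangent. At $10\,{\rm kHz}$, the helix is about 80 times quieter than the $10^{-21}\rtHz$ projected for the resonances of a $1.3\,{\rm t}$ Halbach detector at $4.2\,{\rm K}$ \cite{Halbach}. At $40\,{\rm kHz}$, it is eight times below the best case of $3\times10^{-23}\rtHz$ for membranes in $100\,{\rm m}$ cavities \cite{NEST}. At $100\,{\rm kHz}$, it is 60 times below the projection for a $10\,{\rm m}$ levitated-sensor detector \cite{LSD}, and also below the value of order $10^{-23}\rtHz$ for the cryogenic $100\,{\rm m}$ version \cite{DAmico}. Those two optical detectors are widely tunable, whereas a helix is not. The tapered coil covers 900 times the bandwidth of Ref.\,\cite{Chen} at lower noise. It is also about 20 times below the broadband projection of $10^{-20}\rtHz$ for a magnetic Weber bar based on the ADMX-EFR magnet \cite{MWB}.

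We do not claim the lowest noise of any conceivable instrument. The most optimistic magnetic projections, which assume $30$--$40\,{\rm t}$ of material and a resonant or noiseless readout, reach comparable or lower values \cite{MWB,Halbach}. Kilometer-scale interferometers also remain competitive with the tapered coil or better \cite{Schnabel}.

The entries of Table\,\ref{tab} are evaluations of the formulas above and do not constitute an engineering design. They omit support losses, coating noise, optical heating, surface loss in the horn, crystal anisotropy, and conversion into flexural waves. The sapphire loss tangent was measured on a bulk crystal at $4\,{\rm K}$, and making long wires of this quality is an open problem. The $100\,{\rm kHz}$ helix would also be about $50\,{\rm m}$ tall. Shortening it to $200\,{\rm m}$ of wire, or about $9\,{\rm m}$ in height, gives $5.2\times10^{-24}\rtHz$ over $24\,{\rm Hz}$.

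In conclusion, a chiral waveguide removes the link between the size of a mechanical antenna and its frequency, and it needs only one readout. Within the thin-wire model, a helix comes within a factor of about two in amplitude of the thermal and quantum limit (\ref{limit}), and its noise falls with frequency at fixed volume. A slowly tapered coil reaches any prescribed smooth quantum-noise curve with the minimal volume (\ref{vol}). With the material, temperature, and total volume of the chiral resonator of Ref.\,\cite{Chen}, the noise improves more than tenfold.

\section{Supplemental Materials}

\subsection{Bounds for an arbitrary elastic body}

Let $\mathbf C$ be the real elasticity tensor, $\tilde{\mathbf C}=\mathbf C/(1+i\phi)$, and $\bm\epsilon(\mathbf u)={\rm sym}\nabla\mathbf u$. Define $W=\int\mathbf e:\mathbf C:\mathbf e\,dV$. For an isotropic solid, $W=4\mu V$ because $\mathbf e$ is traceless. For a network of wires, possibly carrying point masses, $W=E\int e_{tt}^2\,dV$. The equation of motion states that, for every test field $\mathbf w$,
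\begin{equation}\label{weak}
\int\!\Big\{\bm\epsilon(\mathbf w):\tilde{\mathbf C}:\big[\bm\epsilon(\mathbf u)+\tfrac h2\mathbf e\big]-\rho\omega^2\,\mathbf w\cdot\mathbf u\Big\}dV=F\,x(\mathbf w).
\end{equation}

Following Levin \cite{Levin}, let $\mathbf u_F$ be the solution for $F=1$ and $h=0$, and let $\bm\sigma$ be its stress. Let $\mathbf u_h$ be the solution for $F=0$ and $h=1$. We test each equation with the other solution and subtract. We also test the first equation with $\mathbf u_F^*$ and take the imaginary part. This gives
\begin{equation}
G=-\frac12\int\mathbf e:\bm\sigma\,dV,\qquad
{\rm Im}\chi=\phi\int\bm\sigma^*:\mathbf C^{-1}:\bm\sigma\,dV .
\end{equation}
By the Cauchy--Schwarz inequality, $|G|^2\le W\,{\rm Im}\chi/(4\phi)$. Inserting this into (\ref{noise}) proves the first bound in (\ref{bounds}).

For the second bound, replace the readout by a dashpot, $F=-Z\dot x$. The response becomes $G_Z=G/(1-i\omega Z\chi)$, and (\ref{noise}) gives $|G_Z|^2=\hbar/(\omega ZS_{\rm q})$. Let $h$ jump from $0$ to $h_0$ while the body is at rest. Inertia keeps $\mathbf u=0$ during the jump, so the body receives the energy $h_0^2W/8$. For a lossy body, $W$ here contains the instantaneous modulus, which is practically equal to $\mu$ in a low-loss solid. No further work is done after the jump. Passivity therefore limits the energy absorbed by the dashpot to $h_0^2W/8$. The Fourier transform of $\dot x$ is $G_Zh_0$, so
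\begin{equation}
Z\!\int\dot x^2dt=\frac{Zh_0^2}{\pi}\!\int_0^\infty\!|G_Z|^2d\omega
=\frac{\hbar h_0^2}{\pi}\!\int_0^\infty\!\frac{d\omega}{\omega S_{\rm q}}\le\frac{h_0^2W}{8}.
\end{equation}

To obtain (\ref{limit}), take a band of width $2\pi\Delta f$ with upper edge $\omega$, and put $y=1/S_{\rm q}$. The two bounds give $\langle y\rangle\le\omega W/(16\hbar\Delta f)$ and, throughout the band, $S_T\ge b=16\kB T\phi/(\omega W)$. Thus $1/S_h\le y/(1+by)$, which is concave and increasing in $y$. Jensen's inequality yields $\langle1/S_h\rangle^{-1}\ge b+1/\langle y\rangle$, which is (\ref{limit}).

\subsection{Sum rule for a wire}

For a variable cross section $\mathcal A(s)$ and $\phi=0$, the steps leading to (\ref{wire}) give
\begin{equation}\label{varA}
(\mathcal F'/\mathcal A)'+(k^2-\kappa^2)\,\mathcal F/\mathcal A=\tfrac12Ek^2h\,e_{tt}.
\end{equation}
As a mathematical device, continue the wire beyond $s=L$ by an infinite straight wire of cross section $AZ/Z_0$. Consider the operator $Hg=-\mathcal A\,(g'/\mathcal A)'+\kappa^2g$ with $g(0)=0$ and the norm $\int|g|^2(A/\mathcal A)\,ds$. It is self-adjoint and nonnegative. It has no eigenvalues, because a square-integrable solution with $k^2\ge0$ must vanish for $s>L$ and hence everywhere.

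Both $\psi$ and $\psi'/\mathcal A$ are continuous at $s=L$. On the continuation, therefore,
\begin{equation}
\psi=\psi(L)\cos k(s-L)+\frac{Z\psi'(L)}{Z_0k}\sin k(s-L).
\end{equation}
Condition (\ref{norm}) says that the squared amplitude of this wave, multiplied by the weight $Z_0/Z$, equals one. The half-line eigenfunction expansion \cite{Teschl} then has the spectral density $2/\pi$ per unit $k$. (A wall at a large distance $\Lambda$ would give modes with spacing $\pi/\Lambda$ and squared norm $\Lambda/2$.) Thus, for every $g$ supported in $[0,L]$,
\begin{equation}\label{pars}
\frac2\pi\int_0^\infty\Big|\int_0^L\psi\,g\,ds\Big|^2dk=\int_0^L|g|^2ds .
\end{equation}
Taking $g=e_{tt}$ and using $1/S_{\rm q}=EAkI^2/(4\hbar)$ proves (\ref{sum}).

\subsection{Limit of a slow taper}

Let $\kappa(s)=\hat\kappa(s/L)$, where $\hat\kappa$ is a fixed positive, strictly decreasing $C^2$ function on $[0,1]$. We let $L\to\infty$. At fixed volume, this is also the thin-wire limit. Define the unit vector $g=L^{-1/2}e^{2i\theta}$ on $[0,L]$, extended by zero. By the expansion above, its spectral measure for $\sqrt H$ is $dm_L=2|J|^2dk/(\pi L)$. For any band $B$ of wave numbers and any constant $Z$,
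\begin{equation}\label{band}
\int_B\frac{d\omega}{\omega\bar S_{\rm q}}=\frac{\pi EV}{16\hbar}\,m_L(B).
\end{equation}

Fix a nonreal number $z$. Let $\zeta(s)$ be a smooth cutoff that vanishes near both ends and equals one beyond a fixed distance from them. Put $p=\zeta/(5\kappa^2-z)$. Since $\theta'=\kappa$,
\begin{equation}
(H-z)(pg)=\big[\zeta-2i\kappa'p-4i\kappa p'-p''\big]\,g .
\end{equation}
The bracket equals $1+O(1/L)$ in the interior and is bounded in the two end regions. Hence $\|(H-z)(pg)-g\|=O(L^{-1/2})$. Using $\|(H-z)^{-1}\|\le1/|{\rm Im}\,z|$, we find
\begin{equation}
\int\frac{dm_L}{k^2-z}=\int_0^1\frac{d\xi}{5\hat\kappa(\xi)^2-z}+O(L^{-1/2}).
\end{equation}
Convergence of these Stieltjes transforms implies that $m_L$ converges weakly to the distribution of $\sqrt5\,\hat\kappa(\xi)$ for uniform $\xi$. This distribution has no atoms. For every interval $B$, the measure $m_L(B)$ therefore tends to the fraction of the wire on which $\sqrt5\,\kappa\in B$. Together with (\ref{band}), this proves the quantum term of (\ref{taper}) in every sub-band, and with it (\ref{vol}).

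\subsection{Horn and impedance mismatch}

On a straight horn, substituting $\mathcal F=\sqrt{\mathcal A/A}\,\psi$ into the homogeneous form of (\ref{varA}) gives $\psi''+(k^2-U)\psi=0$, with $U=\sqrt{\mathcal A}\,(\mathcal A^{-1/2})''$. If $U$ is smooth and $|U|\ll k^2$, the wave passes with constant amplitude to leading order. The factor $\mathcal A/A$ at the tip then cancels against the matched $Z$ in (\ref{noise}). The results of the main text are unchanged, except that the transit time of the horn is added to $\tau$ in the thermal term. A horn along $z$ has $e_{tt}=0$ and adds no signal.

For $\mathcal A\propto e^{-2ks/5}$ with rounded ends, $U=k^2/25$, and an area ratio of $10^6$ takes $5.5$ wavelengths. The added transit time raises $\sqrt{S_h}$ by less than $10\%$ in the first row of Table\,\ref{tab} and by at most $1\%$ in the others.

If $Z$ differs from its matched value by a factor $r\ge1$ in either direction, the $1$ in the bracket of (\ref{taper}) is replaced by a number between $1/r$ and $r$. This follows from (\ref{norm}). At fixed laser power, $Z\propto1/\omega$, so matching at $31.6\,{\rm kHz}$ gives $r\le\sqrt{10}$ over the decade. For $\kappa=\kappa(0)e^{-s/\ell}$,
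\begin{equation}
\tau=\frac\ell v\left[{\rm arcosh}\frac{k}{\kappa(L)}-{\rm arcosh}\max\Big(1,\frac{k}{\kappa(0)}\Big)\right].
\end{equation}
In the last row of Table\,\ref{tab}, the prefactor in (\ref{taper}) is $2.53\times10^{-44}/{\rm Hz}$. The thermal term in the bracket is $2.7$ at $10\,{\rm kHz}$, peaks at $5.7$ near $45\,{\rm kHz}$, and is $4.5$ at $100\,{\rm kHz}$. Its sum with $r$ is largest at $100\,{\rm kHz}$, where it equals $7.6$. This gives the tabulated value.

\subsection{Estimates for pitch, thickness, and tolerances}

A pitch angle $\alpha$ multiplies $e_{tt}$ by $\cos^2\alpha$ and changes the phase-matching condition to $q=2\kappa/\cos\alpha$. For closely spaced turns in Table\,\ref{tab}, $\alpha<0.05$, and both effects are below $1\%$.

We estimate the effect of bending stiffness from one turn. Take tangential and radial displacements $X\sin2\theta$ and $Y\cos2\theta$, and let $\beta=a^2/(12R^2)$. The stretching and bending energies are proportional to $(2X+Y)^2$ and $4\beta(X+2Y)^2$. To first order in $\beta$, the extensional mode has $\Omega^2\equiv(\omega R/v)^2=5+12.8\beta$. Its normalized amplitudes satisfy $X-Y=(1-5.76\beta)/\sqrt5$. The coupling of this mode, $\frac12EV\Omega^2(X-Y)^2$, is thus reduced by the factor $1-8.96\beta$. Table\,\ref{tab} has $\beta<0.006$, so the change in $\sqrt{S_h}$ is below $3\%$. Shear and rotary inertia are neglected in this estimate and enter at the same order.

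A relative curvature error $\delta$ in one turn shifts the phase $2\theta-\Phi$ by $5\pi\delta$. Neglecting backscattering, independent errors in $n$ turns lower the mean peak value of $|J|^2$ by the fraction $n(5\pi\delta)^2/6$. For $4650$ turns and an rms error $\delta=5\times10^{-4}$, this is $5\%$. A systematic drift acts as a taper and is harmless only below about $1/(5\pi n)$. By (\ref{sum}), winding errors redistribute the quantum-limited sensitivity in frequency but do not reduce its polarization-averaged integral.

\end{document}
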